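# Transference in quantum probability by one spectral truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of both transference theorems of Junge and Parcet, for arbitrary faithful normal states and with absolute constants. The proof truncates a single positive operator and controls the error by a second-moment estimate. The main estimates require only pairwise independence, and the variables need not be identically distributed.

## 1. Results

Fix a von Neumann algebra $\mathcal N$ with a faithful normal state $\varphi_0$. Fix also von Neumann algebras $\mathcal M_1,\dots,\mathcal M_n\supset\mathcal N$ with faithful normal conditional expectations $\mathcal E_k:\mathcal M_k\to\mathcal N$.

A *realization* of these data is a von Neumann algebra $\mathcal A$ with a faithful normal state $\varphi$ such that:

- the $\mathcal M_k$ are conditioned (that is, modular invariant) subalgebras of $\mathcal A$ sharing the same copy of $\mathcal N$;
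- $\varphi|_{\mathcal M_k}=\varphi_0\circ\mathcal E_k$.

Let $E$ and $E_k$ be the $\varphi$-preserving expectations onto $\mathcal N$ and $\mathcal M_k$. The realization is *pairwise independent* if
$$E(ab)=E(a)E(b)\qquad(a\in\mathcal M_j,\ b\in\mathcal M_k,\ j\ne k).$$
It is *fully independent* if this holds for all $a$ in the von Neumann algebra generated by the $\mathcal M_j$, $j\neq k$.

For a finite family $y=(y_i)$ in $L_q$, write $\|y\|_q=(\sum_i\|y_i\|_q^q)^{1/q}$, with a maximum if $q=\infty$. For $p\le q$ put $\theta=1/p-1/q$. As in [JP],
$$\|x\|_{L_p(\mathcal A;\ell_q^n)}=\inf\big\{\|a\|_{2/\theta}\|y\|_q\|b\|_{2/\theta}:\ x_k=ay_kb\big\}.$$

**Theorem 1.** *Let $\mathcal A$ and $\widetilde{\mathcal A}$ be pairwise independent realizations of the same data, and let $x_k\in L_p(\mathcal M_k)$.*

**(A)** *For $1\le p\le2$ and independent random signs $\varepsilon_k$,*
$$\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_{L_p(\mathcal A)}\le C\,\mathbb E\Big\|\sum_k\varepsilon_kx_k\Big\|_{L_p(\widetilde{\mathcal A})}$$
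*with an absolute constant $C$. If both realizations are fully independent, the same holds without signs.*

**(B)** *For $1\le p\le q\le\infty$,*
$$\|x\|_{L_p(\mathcal A;\ell_q^n)}\le800\,\|x\|_{L_p(\widetilde{\mathcal A};\ell_q^n)}.$$

Exchanging the realizations gives the reverse inequalities.

### This contains Theorems A and B of [JP]

Those theorems concern $x_k=\pi_k(x)$, where the $\pi_k(\mathcal M)$ are increasingly independent top-subsymmetric copies and $\widetilde{\mathcal A}$ is the amalgamated free product.

Top-subsymmetry for words of length one says that $E\circ\pi_k$ does not depend on $k$. So the given copies and the free copies realize the same data. Increasing independence implies pairwise independence (take adjoints for $j>k$), and freeness implies full independence.

Symmetric increasingly independent copies are also fully independent. Indeed, if $a$ is a word in the copies other than the $k$-th, permute the indices to make $k$ the largest. This changes none of $E(ab)$, $E(a)$, $E(b)$. Linearity and normality give the general case.

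### Previous proofs

Junge [J] proved Theorem A for $p=1$. For $p>1$, the Rosenthal inequalities of [JX2, JPX] give it with a constant that blows up as $p\to1$.

Junge and Parcet [JP] obtain a uniform constant by reducing to Junge's theorem, through a complete embedding of $L_p$ into $L_1$ from [JP2]. For Theorem B they first prove a vector-valued four-term estimate at $(p,q)=(1,\infty)$. They reduce to it by two further complete embeddings, using Haagerup tensor products, ultraproducts and a free mixed-norm Rosenthal inequality.

Related estimates without identical distribution are known classically [JS] and for scalar-valued independence with respect to a trace [JSZ]. I know of no other proof of the full theorems, although I could not search the literature.

### What is new

We prove both theorems by one direct argument that uses none of the results just listed. It also answers Problem 1 of [JP], which asks whether identical distribution can be dropped.

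The idea is to find an equivalent norm that does not mention $\mathcal A$. A *weight* will mean a tuple $D=(D_k)\in L_1(\mathcal A)_+^n$. Call it *local* if
$$D_k=\sigma+e_k,\qquad \sigma\in L_1(\mathcal N)_+,\quad e_k\in L_1(\mathcal M_k)_+,\quad \operatorname{tr}\sigma+\sum_k\operatorname{tr}e_k\le1.$$
We treat two kinds of factorization through $D$ in parallel:
$$
\begin{array}{lll}
\text{(mix)}&1\le p<q\le\infty,& x_k=D_k^{\theta/2}y_kD_k^{\theta/2};\\[3pt]
\text{(rc)}&1\le p<q=2,& x_k=y_kD_k^{\theta}+D_k^{\theta}y_k'.
\end{array}
$$
In each case let $K(x)$ be the infimum of $\|y\|_q$ over all such factorizations with $D$ local and $y_k,y_k'\in L_q(\mathcal M_k)$. In case (rc), $y$ denotes the family of all $2n$ coefficients. The $k$-th equation takes place in $L_p(\mathcal M_k)$, so **$K(x)$ does not depend on the realization.**

Define also, with the infimum taken in $L_p(\mathcal A)$,
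$$\|x\|_{rc}=\inf_{x_k=a_k+b_k}\Big\|\Big(\sum a_k^*a_k\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum b_kb_k^*\Big)^{1/2}\Big\|_p .$$

**Theorem 2.** *In every pairwise independent realization, for $x_k\in L_p(\mathcal M_k)$,*
$$
\begin{array}{ll}
\text{(mix)}&\|x\|_{L_p(\mathcal A;\ell_q^n)}\le K(x)\le800\,\|x\|_{L_p(\mathcal A;\ell_q^n)},\\[3pt]
\text{(rc)}&2^{-1/2}\|x\|_{rc}\le K(x)\le400\,\|x\|_{rc}.
\end{array}
$$

Several ideas are borrowed. Modifying a dual element and absorbing the error is the scheme of [J], and of Haagerup and Musat [HM], who use spectral truncation. The separation step is a Pietsch–Maurey change of density. Lemma 3 is essentially Hansen's inequality [H]. Lemma 4 is a Lieb-type concavity statement [L], proved by interpolation in the spirit of Beigi [B]. The removal of signs follows [JX2].

## 2. Standard tools

We use Haagerup's $L_p$ spaces, with their trace $\operatorname{tr}$, Hölder's inequality and duality [Te, PX]. Let $\rho\in L_1(\mathcal A)$ be the density of $\varphi$. We need the following background facts, none of which involves independent subalgebras.

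**Expectations** [JX1, §2]. If $\mathcal B$ is conditioned, the inclusions $L_r(\mathcal B)\subset L_r(\mathcal A)$ preserve norms, products, powers and the trace. The expectation onto $\mathcal B$ extends to positive contractive bimodule projections for $r\geq1$. It preserves $\operatorname{tr}$ and fixes $\rho$.

**Order and powers** [Te, K]. For $0<\gamma\le1$, the map $f\mapsto f^\gamma$ from $L_1(\mathcal A)_+$ to $L_{1/\gamma}(\mathcal A)$ is continuous and order preserving. If $a,b\in L_r(\mathcal A)$ and $a^*a\le b^*b$, then $a=ub$ for a contraction $u\in\mathcal A$.

**Complex powers** [Ta, Ch. VIII–IX; Te]. Let $\Sigma=\{0\le\operatorname{Re}\zeta\le\frac12\}$ and $f,g\in L_1(\mathcal A)_+$. Powers are taken on supports.

- For $v\in\mathcal A$ we have $f^{it}vg^{-it}\in\mathcal A$. The function $f^\zeta vg^{1-\zeta}$ is bounded and continuous from $\Sigma$ to $L_1(\mathcal A)$, and analytic inside.
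- If $f,g$ have full support, then $\xi\mapsto f^{it}\xi g^{-it}$ is unitary on $L_2(\mathcal A)$. If also $f\le Cg$, the Connes cocycle extends to a bounded $\sigma$-weakly continuous function $f^\zeta g^{-\zeta}$ from $\Sigma$ to $\mathcal A$, analytic inside.

**Khintchine's inequality** ([LP]; see [PX, §6], and [HJX] for the passage from traces to states). There is an absolute $c_0>0$ such that, for $1\le p\le2$ and arbitrary $x_k\in L_p(\mathcal A)$,
$$c_0\|x\|_{rc}\le\mathbb E\Big\|\sum\varepsilon_kx_k\Big\|_p\le\|x\|_{rc}.\tag{1}$$
We use this only to pass from Theorem 2 to Theorem 1(A).

We also record how independence acts on expectations. Suppose $\mathcal B\supset\mathcal N$ is conditioned, $b\in\mathcal A$, and $E(ab)=E(a)E(b)$ for all $a\in\mathcal B$. Then $\varphi(ab)=\varphi(aE(b))$ for all such $a$, so
$$E_{\mathcal B}(b)=E(b).\tag{2}$$

**Lemma 3.** *Let $d,f\in L_1(\mathcal A)_+$, let $R\in\mathcal A$ be a projection with $RdR\le f$, and let $0<\gamma\le\frac12$. Then $d^\gamma R=uf^\gamma$ and $Rd^\gamma=f^\gamma u^*$ for a contraction $u\in\mathcal A$.*

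*Proof.* For $\epsilon>0$,
$$d\le(1+\epsilon)RdR+(1+\epsilon^{-1})R^\perp dR^\perp.$$
Raise this to the power $2\gamma$, compress by $R$, and let $\epsilon\to0$. We get $Rd^{2\gamma}R\le(RdR)^{2\gamma}\le f^{2\gamma}$, which gives the factorization. ∎

## 3. The dual of $K$

Fix one of the two cases. Put $s=q'$, so that $1\le s<\infty$ and $1/s=\theta+1/p'$. Let $X_r$ be the $\ell_r$-sum of the spaces $L_r(\mathcal M_k)$, and write $\langle x,w\rangle=\sum_k\operatorname{tr}(x_kw_k)$. Operations on tuples are coordinatewise, and a single $d\in L_1(\mathcal A)_+$ is regarded as a constant weight.

For $w\in L_{p'}(\mathcal A)^n$ and a weight $D$, set
$$\Lambda_Dw=\begin{cases}(D_k^{\theta/2}w_kD_k^{\theta/2})_k&\text{(mix)},\\ (D_k^\theta w_k,\ w_kD_k^\theta)_k&\text{(rc)},\end{cases}$$
and
$$\Psi(w,D)=\|\Lambda_Dw\|_s,\qquad J(w)=\sup_{D\text{ local}}\Psi(w,D).$$
The function $\Psi$ is a seminorm in $w$ and is homogeneous of degree $\theta$ in $D$. By Lemma 3 it is increasing in $D$, and for every projection $R$,
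$$\Psi(RwR,D)\le\Psi(w,RDR).\tag{3}$$

**Lemma 4 (Jensen's inequality).** *For $z\in X_{p'}$, the function $D\mapsto\Psi(z,D)$ is concave, and $\Psi(z,D)\le\Psi(z,(E_kD_k)_k)$.*

*Proof.* Let $\mathcal B\subset\mathcal A$ be any conditioned inclusion. Take $a\in L_{p'}(\mathcal B)$ and $f\in L_1(\mathcal A)_+$, and put $g=E_{\mathcal B}f$. We prove, in the respective cases,
$$\|f^{\theta/2}af^{\theta/2}\|_s\le\|g^{\theta/2}ag^{\theta/2}\|_s,\qquad \|f^\theta a\|_2\le\|g^\theta a\|_2.\tag{4}$$
These inequalities and their adjoints give the second assertion. Applied to the diagonal subalgebra of $\mathcal A\oplus\mathcal A$, with state $t\varphi\oplus(1-t)\varphi$, they show that $\Psi(z,\cdot)^s$ is concave. Hence so is $\Psi(z,\cdot)$.

The elements $\rho^{1/2}(bb^*+\epsilon)\rho^{1/2}$, with $b\in\mathcal A$ and $\epsilon>0$, are dense in $L_1(\mathcal A)_+$. By continuity we may therefore assume $C^{-1}\rho\le f\le C\rho$. The same bounds then hold for $g$, so $c(\zeta)=f^\zeta g^{-\zeta}$ is defined on $\Sigma$. We claim that
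$$\|c(\alpha)\xi\|_r\le\|\xi\|_r\qquad\big(\xi\in L_r(\mathcal B),\ \ 0<\alpha\le1/r\le1/2\big).\tag{5}$$

For $b\in\mathcal B$ put $b_t=g^{-it}bg^{it}\in\mathcal B$. Since $g=E_{\mathcal B}f$,
$$\|c(\tfrac12+it)g^{1/2}b\|_2=\|f^{1/2}b_t\|_2=\|g^{1/2}b_t\|_2=\|g^{1/2}b\|_2.$$
By density, left multiplication by $c(\frac12+it)$ is isometric on $L_2(\mathcal B)$. This proves (5) for $\alpha=\frac12$.

For $\alpha<\frac12$, let $\ell$ be the affine function with $\ell(\alpha)=1/r$ and $\ell(\frac12)=\frac12$. Its slope lies in $[0,1]$, so it maps $\Sigma$ into itself. Take unit vectors $\xi\in L_r(\mathcal B)$ and $\eta\in L_{r'}(\mathcal A)$. Polar decomposition gives $\xi\eta=h^{1/r}vm^{1-1/r}$, where $v\in\mathcal A$ is a contraction and $h\in L_1(\mathcal B)_+$, $m\in L_1(\mathcal A)_+$ have trace one. Consider
$$G(\zeta)=\operatorname{tr}\big(c(\zeta)\,h^{\ell(\zeta)}v\,m^{1-\ell(\zeta)}\big).$$
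On $\operatorname{Re}\zeta=0$, the operator $c(\zeta)$ is unitary, so Hölder's inequality gives $|G|\le1$. On $\operatorname{Re}\zeta=\frac12$ we have $|G|\le\|c(\zeta)h^{1/2}\|_2=1$. The three lines theorem yields $|\operatorname{tr}(c(\alpha)\xi\eta)|=|G(\alpha)|\le1$, which proves (5).

The second inequality of (4) is (5) with $\alpha=\theta$, $r=2$ and $\xi=g^\theta a$. For the first, write $g^{\theta/2}ag^{\theta/2}=\xi_1\xi_2^*$ with $\xi_i\in L_{2s}(\mathcal B)$ and $\|\xi_1\|_{2s}\|\xi_2\|_{2s}=\|\xi_1\xi_2^*\|_s$. Then
$$f^{\theta/2}af^{\theta/2}=\big(c(\theta/2)\xi_1\big)\big(c(\theta/2)\xi_2\big)^*.$$
Apply Hölder's inequality and (5) with $r=2s$, which is allowed because $\theta\le1/s\le1$. ∎

**Lemma 5 (duality).** *Let $x\in X_p$. Then $K(x)<\infty$, and*
$$|\langle x,w\rangle|\le K(x)J(w)\qquad(w\in L_{p'}(\mathcal A)^n).$$
*Moreover, some $z\in X_{p'}$ satisfies $J(z)\le1$ and $\langle x,z\rangle=K(x)$.*

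*Proof.* A factorization of $x$ through $D$ gives $\langle x,w\rangle=\langle y,\Lambda_Dw\rangle$. So the inequality follows from Hölder's inequality once $K$ is known to be finite.

For local $D$, let $C_D\subset X_p$ consist of the tuples that factor through $D$ with coefficients in the spaces $L_q(\mathcal M_k)$ and $\|y\|_q\le1$. By duality,
$$\sup_{x\in C_D}|\langle x,z\rangle|=\Psi(z,D)\qquad(z\in X_{p'}).\tag{6}$$
Conversely, suppose $|\langle x,z\rangle|\le\Psi(z,D)$ for all $z\in X_{p'}$. By Hahn–Banach, $\Lambda_Dz\mapsto\langle x,z\rangle$ extends to a functional $y$ of norm at most one on $X_s$, respectively $X_2\oplus_2X_2$. Thus $x\in C_D$.

This description and the concavity of $\Psi$ give
$$tC_D+(1-t)C_{D'}\subset C_{tD+(1-t)D'}\qquad(0\le t\le1).$$
Hence $\bigcup_DC_D$ is convex and balanced, and $K$ is its gauge.

If $\sum\|x_k\|_p^p\le\frac12$, the weight $D_k=|x_k|^p+|x_k^*|^p$ is local. Polar decomposition and Lemma 3, applied in $\mathcal M_k$ with $R=1$, show that $x\in C_D$. So $K$ is a finite continuous seminorm on $X_p$.

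For any $x$, Hahn–Banach now gives $z\in X_p^*=X_{p'}$ with $\langle x,z\rangle=K(x)$ and $|\langle\cdot,z\rangle|\le K$. By (6), $J(z)\le1$. ∎

## 4. The truncation

This is the only part of the proof of Theorem 2 that uses independence.

**Proposition 6.** *Suppose the realization is pairwise independent. If $z\in X_{p'}$ and $J(z)\le1$, there is a projection $P\in\mathcal A$ such that*
$$J(z-PzP)\le\tfrac12,\qquad \Psi(PzP,d)\le200\,(\operatorname{tr}d)^\theta\quad\text{for all }d\in L_1(\mathcal A)_+.$$

*Proof.* **Step 1: a linear majorant.** Work in the self-adjoint part of $X_1$, and set
$$U=\{h:\ h\le tD\text{ for some local }D\text{ and }0<t<1\},\qquad W=\{h\ge0:\ \Psi(z,h)\ge1\}.$$
The set $U$ is convex and contains the negative cone. It is open, since a small perturbation $h'$ is absorbed by adding $|h_k'|$ to $te_k$. The set $W$ is convex by Lemma 4. The two sets are disjoint, because $0\le h\le tD$ implies $\Psi(z,h)\le t^\theta<1$.

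Separation gives self-adjoint $T_k\in\mathcal M_k$ such that
$$\omega(h)=\sum_k\operatorname{tr}(T_kh_k)$$
is less than $1$ on $U$ and at least $1$ on $W$. (If $W$ is empty, take $T_k=0$.) The bound on $U$ shows that $\omega$ is positive and is at most $1$ on local weights. Testing on $e_k$ and on $\sigma$ separately gives
$$0\le T_k\le1,\qquad\sum_kE(T_k)\le1.\tag{7}$$

By homogeneity, the bound on $W$ gives $\Psi(z,h)\le\omega(h)^\theta$ for positive $h\in X_1$. The formula for $\omega$ makes sense on $L_1(\mathcal A)^n$, and $\omega(D)=\omega((E_kD_k)_k)$. Lemma 4 therefore yields
$$\Psi(z,D)\le\omega(D)^\theta\qquad\text{for every weight }D.\tag{8}$$

**Step 2: second moments.** Put $S=\sum_kT_k$. Pairwise independence, (2) and (7) give
$$E_k(S)=T_k+\sum_{j\ne k}E(T_j)\le2,$$
$$E(S^2)=\sum_kE(T_k^2)+E(S)^2-\sum_kE(T_k)^2\le2.$$
Let $\delta=10^{-1/\theta}\le\frac1{10}$, and define
$$P=\mathbf 1_{[0,\,2\delta^{-2}]}(S),\qquad Q=1-P.$$
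Since $PSP\le2\delta^{-2}$, inequalities (3) and (8) give the second assertion:
$$\Psi(PzP,d)\le\omega(PdP)^\theta=\operatorname{tr}(d\,PSP)^\theta\le200\,(\operatorname{tr}d)^\theta.$$

Next, $Q\le\frac12\delta^2S$ and $QSQ\le\frac12\delta^2S^2$. Hence
$$E_k(Q)\le\delta^2,\qquad E(QSQ)\le\delta^2.\tag{9}$$
Fix a local weight $D_k=\sigma+e_k$. Using $QT_kQ\le Q$ and (9), we get
$$\omega(QDQ)=\operatorname{tr}(\sigma\,QSQ)+\sum_k\operatorname{tr}(e_k\,QT_kQ)\le\delta^2.\tag{10}$$
It remains to show that $\Psi(z-PzP,D)\le\frac12$.

**Step 3, case (mix).** Let $H=\delta^{-1}QDQ+\delta D$. By (10), $\omega(H)\le2\delta$. Since $QDQ\le\delta H$ and $D\le\delta^{-1}H$, Lemma 3 gives contractions $u_k,v_k$ with
$$D_k^{\theta/2}Qz_kD_k^{\theta/2}=u_k(\delta H_k)^{\theta/2}z_k(\delta^{-1}H_k)^{\theta/2}v_k.$$
The powers of $\delta$ cancel, so $\Psi(Qz,D)\le\Psi(z,H)\le(2\delta)^\theta$ by (8). The same bound holds for $zQ$. Also $\Psi(QzQ,D)\le\delta^{2\theta}$ by (3), (8) and (10). As $z-PzP=Qz+zQ-QzQ$,
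$$\Psi(z-PzP,D)\le2(2\delta)^\theta+\delta^{2\theta}\le0.41.$$

**Step 3, case (rc).** We have $z_k-Pz_kP=z_kQ+Qz_kP$. Since $D_k^\theta z_k\in L_2(\mathcal M_k)$, inequality (9) and Lemma 3 give, respectively,
$$\|D_k^\theta z_kQ\|_2\le\delta\|D_k^\theta z_k\|_2,\qquad\|D_k^\theta Qz_kP\|_2\le\|(QD_kQ)^\theta z_k\|_2.$$
When the weight is on the right, use $z_k-Pz_kP=Qz_k+Pz_kQ$ in the same way. Minkowski's inequality, (8) and (10) then give
$$\Psi(z-PzP,D)\le\delta\,\Psi(z,D)+\Psi(z,QDQ)\le\delta+\delta^{2\theta}\le0.11.\qquad∎$$

## 5. Proofs of the theorems

### Proof of Theorem 2

*Left inequalities.* A local weight satisfies $D_k\le d:=\sigma+\sum_je_j$, and $\operatorname{tr}d\le1$. By Lemma 3, a factorization through $D$ becomes a factorization through the constant weight $d$, with coefficients in $L_q(\mathcal A)$ of no larger norm.

In case (mix), this gives $\|x\|_{L_p(\mathcal A;\ell_q^n)}\le\|y\|_q$ by definition. In case (rc), Hölder's inequality for columns and rows gives
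$$\|x\|_{rc}\le\Big(\sum\|y_k\|_2^2\Big)^{1/2}+\Big(\sum\|y_k'\|_2^2\Big)^{1/2}\le\sqrt2\,\|y\|_2.$$

*Right inequalities.* Choose $z$ by Lemma 5 and $P$ by Proposition 6, and put $w=PzP$. Then
$$K(x)=\langle x,w\rangle+\langle x,z-w\rangle\le|\langle x,w\rangle|+\tfrac12K(x).$$
Since $K(x)$ is finite,
$$K(x)\le2|\langle x,w\rangle|.\tag{11}$$

In case (mix), let $x_k=ay_kb$ with $\|a\|_{2/\theta}=\|b\|_{2/\theta}=1$. Put $d=|a^*|^{2/\theta}+|b|^{2/\theta}$, which has trace $2$. By polar decomposition and Lemma 3, $a=d^{\theta/2}u$ and $b=vd^{\theta/2}$ for contractions $u,v$. Therefore
$$|\langle x,w\rangle|\le\|y\|_q\,\Psi(w,d)\le400\,\|y\|_q.$$
Take the infimum over factorizations and use (11).

In case (rc), we have $2\theta+2/p'=1$. So duality gives
$$\Big\|\sum_k(w_kw_k^*+w_k^*w_k)\Big\|_{p'/2}=\sup_{d\ge0,\ \operatorname{tr}d\le1}\Psi(w,d)^2\le200^2.$$
Thus the row and column norms of $w$ in $L_{p'}$ are both at most $200$. Hölder's inequality gives $|\langle x,w\rangle|\le200\|x\|_{rc}$, and (11) finishes the proof. ∎

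### Proof of Theorem 1

Recall that $K(x)$ is the same in both realizations.

For $p<q$, part (B) follows from case (mix) of Theorem 2. For $p=q$, both norms equal the $\ell_p$-norm of $(\|x_k\|_p)_k$.

For $p<2$, the signed statement in (A) follows from case (rc) and (1). For $p=2$ it follows from (1) alone, since then $\|x\|_{rc}=(\sum\|x_k\|_2^2)^{1/2}$.

Finally, consider a fully independent realization, and put $x_k^\circ=x_k-E(x_k)$. For $I\subset\{1,\dots,n\}$, the von Neumann algebra generated by $\mathcal N$ and the $\mathcal M_j$, $j\in I$, is conditioned. Let $E_I$ be its expectation. It fixes $x_k^\circ$ for $k\in I$. For $k\notin I$ it annihilates $x_k^\circ$, by (2) and the density of $\mathcal M_k\rho^{1/p}$ in $L_p(\mathcal M_k)$.

Given signs, take $I=\{k:\varepsilon_k=1\}$. The map $E_I-E_{I^c}$ has norm at most $2$ and interchanges $\sum x_k^\circ$ and $\sum\varepsilon_kx_k^\circ$. Their norms are therefore within a factor $2$ of each other. Since $E$ is contractive, it follows that
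$$\frac12\Big\|\sum x_k\Big\|_p\le\Big\|\sum E(x_k)\Big\|_{L_p(\mathcal N)}+\mathbb E\Big\|\sum\varepsilon_kx_k^\circ\Big\|_p\le5\Big\|\sum x_k\Big\|_p.$$
In the middle expression, the first term does not depend on the realization, and the signed statement applies to the second. This proves the unsigned statement. ∎
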